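\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\def\BQ{{\mathbb Q}}
\def\BZ{{\mathbb Z}}
\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\def\ib{{\mathbf i}}
\def\HH{\mathrm{H}}
\def\tr{\mathrm{tr}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Endomorphisms of 2-simple Complex Tori]
{Holomorphic 2-forms and Endomorphisms of 2-simple Complex Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of a theorem of Yu.~G. Zarhin that describes
the endomorphism algebra and the automorphism group of a $2$-simple complex
torus of dimension at least $3$.
\end{abstract}

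\maketitle
\tableofcontents

\section{Introduction}

The symbols $\BZ,\BQ,\BR,\BC$ have their standard meaning. For a number field
$E$, let $r_E$ be the number of its real embeddings and $s_E$ the number of
conjugate pairs of its non-real embeddings, so that $[E:\BQ]=r_E+2s_E$. The
field $E$ is {\sl primitive} if it has no subfields besides $\BQ$ and $E$.

Throughout, $T=V/\Lambda$ is the quotient of a complex vector space $V$ of
dimension $g$ by a lattice $\Lambda$. We put
$\Lambda_{\BQ}=\Lambda\otimes\BQ$, so that $V=\Lambda_{\BQ}\otimes_{\BQ}\BR$.
The $\BC$-linear operators in $V$ that map $\Lambda$ into itself form the ring
$\End(T)$, with unit group $\Aut(T)$. Those that map $\Lambda_{\BQ}$ into itself
form the finite-dimensional $\BQ$-algebra $\End^0(T)=\End(T)\otimes\BQ$. The
torus is {\sl simple} if its only subtori are $\{0\}$ and $T$.

The next condition is due to F. Campana \cite[Definition 3.3]{Campana}, who
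formulated it for compact K\"ahler manifolds and called it {\sl irreducibility
in weight $2$}. The shorter name comes from \cite{Z}.

\begin{defn}
The torus $T$ is {\sl $2$-simple} if every rational Hodge substructure
$H\subset \HH^2(T,\BQ)$ satisfies either
$$H_{\BC}\cap \HH^{2,0}(T)=\{0\} \quad\text{or}\quad
H_{\BC}\supset \HH^{2,0}(T),$$
where $H_{\BC}=H\otimes_{\BQ}\BC$.
\end{defn}

The purpose of this note is to simplify the proof of the main theorem of
Zarhin's paper \cite{Z}.

\begin{thm}[Zarhin {\cite[Theorem 1.7]{Z}}]
\label{main}
For a $2$-simple complex torus $T$ of dimension $g\ge 3$, with endomorphism
algebra $E=\End^0(T)$, the following hold.
\begin{itemize}
\item[(i)] The torus $T$ is simple.
\item[(ii)] Every subfield of $E$ is a number field of degree $1$, $g$ or $2g$.
\item[(iii)] The algebra $E$ is itself a number field of degree $1$, $g$ or
$2g$.
\item[(iv)] In the case of degree $1$ one has $E=\BQ$, $\End(T)=\BZ$ and
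$\Aut(T)=\{\pm1\}$.
\item[(v)] In the case of degree $2g$ the field $E$ is purely imaginary and
$\Aut(T)\cong\{\pm1\}\times\BZ^{g-1}$. Either $E$ is primitive, or it has
exactly one subfield besides $\BQ$ and $E$, and that subfield has degree $g$.
\item[(vi)] In the case of degree $g$ the field $E$ is primitive and
$\Aut(T)\cong\{\pm1\}\times\BZ^{d}$, where $d=r_E+s_E-1$ is a positive integer
and
$$\frac12\le\frac g2-1\le d\le g-1.$$
If, moreover, $T$ is an abelian variety, then $E$ is totally real and $d=g-1$.
\end{itemize}
\end{thm}

The proof rests on two lemmas of linear algebra. Lemma \ref{pairs} is the only
place where Hodge structures appear. It shows both that $T$ is simple and that
every $u\in E\setminus\BQ$ has $g$ distinct eigenvalues in $V$, which forces the
list of degrees. Lemma \ref{square} produces a quadratic field from two
intermediate subfields. It gives both the commutativity of $E$ and the
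uniqueness in (v).

\begin{rem}
The only earlier proof known to us is the one in \cite[Sections 2--3]{Z}. There
a Hodge substructure $H_F$ is attached to each subfield $F\subset E$. Its Hodge
number $h^{2,0}$ is computed by decomposing over the complex embeddings of $F$,
and an imaginary quadratic case is excluded separately. Commutativity is then
obtained from the structure theory of central division algebras, the uniqueness
in (v) from a group-theoretic analysis that depends on whether $g$ is a power of
$2$, and the end of (vi) from Albert's classification. None of these steps is
needed below.
\end{rem}

\begin{rem}
Several ingredients are borrowed. Two of the three Hodge substructures that we
use occur in \cite{Z}: the kernel of the restriction to a subtorus, and
$H_{\BQ(u)}$, which arises here from the graph of $u$. The statement of
Proposition \ref{eigen} is implicit in Zarhin's computation, and the passage
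from $E$ to $\Aut(T)$ follows his. The principle that the vanishing of one
holomorphic $2$-form forces the vanishing of all of them is used by Amerik and
Campana \cite[Section 5.1]{AC} for subvarieties of Hodge-general abelian
varieties. Lemma \ref{square} is a variant of the classical fact that a pure
quaternion has central square, and we claim no novelty for it; see \cite{Haile}
for another elementary use of traces in division algebras. For abelian
varieties we use the Rosati involution \cite[Sections 20--21]{Mumford}.
\end{rem}

Section \ref{hodge} contains the first lemma and its consequences, and Section
\ref{traces} contains the second. Theorem \ref{main} is deduced in Section
\ref{proofMain}.

\section{Hodge structures and eigenvalues}
\label{hodge}

In this section $T$ is $2$-simple, $g\ge3$ and $E=\End^0(T)$.

We use the standard description of the cohomology of a torus
\cite[Section 1]{Mumford}. The space $\HH^2(T,\BC)$ consists of the alternating
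$\BR$-bilinear maps $\phi:V\times V\to\BC$, and $\HH^2(T,\BQ)$ consists of those
that take rational values on $\Lambda_{\BQ}\times\Lambda_{\BQ}$. The Hodge
component $\HH^{p,q}(T)$ is defined by the condition
\begin{equation}
\label{type}
\phi(zx,zy)=z^p\bar z^q\phi(x,y) \quad \forall z\in\BC^{*},\ x,y\in V.
\end{equation}
In particular, for $\BC$-linear forms $\alpha,\beta$ on $V$, the form
$$(\alpha\wedge\beta)(x,y)=\alpha(x)\beta(y)-\alpha(y)\beta(x)$$
lies in $\HH^{2,0}(T)$. It is nonzero if $\alpha$ and $\beta$ are linearly
independent.

Call a complex subspace of $V$ (resp. of $V\times V$) {\sl rational} if it is
spanned over $\BR$ by elements of $\Lambda_{\BQ}$ (resp. of
$\Lambda_{\BQ}\times\Lambda_{\BQ}$). The rational subspaces of $V$ are exactly
the tangent spaces of the subtori of $T$. Say that $\phi$ {\sl kills} a subset
$P\subset V\times V$ if $\phi(x,y)=0$ for all $(x,y)\in P$.

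\begin{lem}
\label{pairs}
Let $P\subset V\times V$ be a rational subspace that is killed by a nonzero
element of $\HH^{2,0}(T)$. Then $x$ and $y$ are linearly dependent over $\BC$
for every $(x,y)\in P$.
\end{lem}

\begin{proof}
Choose an $\BR$-basis $\{(x_j,y_j)\}$ of $P$ in
$\Lambda_{\BQ}\times\Lambda_{\BQ}$. A form $\phi\in\HH^2(T,\BC)$ kills $P$ if
and only if
$$\phi(x_j,y_k)+\phi(x_k,y_j)=0 \quad\forall j,k.$$
These are linear equations with rational coefficients, so their solution space
is $H_{\BC}$ for a subspace $H\subset\HH^2(T,\BQ)$. Since $P$ is a complex
subspace, $H_{\BC}$ is stable under $\phi\mapsto\phi(z\,\cdot,z\,\cdot)$ with
$z=1+\ib$. By \eqref{type}, the eigenspaces of this operator are the three Hodge
components. Hence $H$ is a Hodge substructure.

By hypothesis $H_{\BC}\cap\HH^{2,0}(T)\ne\{0\}$, so
$H_{\BC}\supset\HH^{2,0}(T)$. Thus every form $\alpha\wedge\beta$ kills $P$,
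which is the assertion.
\end{proof}

\begin{prop}
\label{simple}
The torus $T$ is simple, and every $\BQ$-subalgebra of $E$ is a division
algebra.
\end{prop}

\begin{proof}
Suppose that $W\ne\{0\},V$ is a rational subspace of $V$. Choose independent
linear forms $\alpha,\beta$ on $V$ with $\alpha(W)=0$. If $\dim_{\BC}W\ge2$, put
$P=W\times W$. If $\dim_{\BC}W=1$, use $g\ge3$ to arrange that $\beta(W)=0$ as
well, and put $P=W\times V$. In both cases $\alpha\wedge\beta$ kills $P$,
although $P$ contains a pair of $\BC$-linearly independent vectors. This
contradicts Lemma \ref{pairs}, so $T$ is simple.

The kernel of a nonzero $u\in E$ is a rational subspace of $V$, hence is zero.
So every subalgebra of $E$ has no zero divisors and, being finite-dimensional,
is a division algebra.
\end{proof}

\begin{prop}
\label{eigen}
Every $u\in E\setminus\BQ$ has $g$ distinct eigenvalues in the complex vector
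space $V$.
\end{prop}

\begin{proof}
Since $\BQ[u]$ is a field, the minimal polynomial of $u$ over $\BQ$ has simple
roots, and $u$ is diagonalizable. If an eigenvalue $c$ is repeated, there are
independent linear forms $\alpha,\beta$ with $\alpha\circ u=c\alpha$ and
$\beta\circ u=c\beta$. Then $\alpha\wedge\beta$ kills the graph
$$P=\{(x,ux)\mid x\in V\},$$
which is a rational subspace. Take a nonzero $\lambda\in\Lambda$. By Lemma
\ref{pairs}, $u\lambda\in\BC\lambda$. As $u-r$ is invertible for all $r\in\BQ$,
the vectors $\lambda,u\lambda\in\Lambda_{\BQ}$ are independent over $\BQ$, hence
over $\BR$. Thus the complex line $\BC\lambda=\BR\lambda+\BR u\lambda$ is a
rational subspace, contrary to Proposition \ref{simple}.
\end{proof}

\begin{cor}
\label{degrees}
Every $\BQ$-subalgebra $A\ne\BQ$ of $E$ has dimension $g$ or $2g$. In
particular, $E$ contains no quadratic field.
\end{cor}

\begin{proof}
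The minimal polynomial of any $u\in A\setminus\BQ$ has at least $g$ roots, so
$\dim_{\BQ}A\ge g$. Also $\dim_{\BQ}A$ divides $2g$, because $\Lambda_{\BQ}$ is
a vector space over the division algebra $A$.
\end{proof}

\section{Division algebras and traces}
\label{traces}

Let $D$ be a division algebra of dimension $2g$ over $\BQ$, commutative or not.
For $y\in D$, let $\tr(y)$ be the trace of the $\BQ$-linear operator
$z\mapsto yz$ in $D$. Then $\tr(yz)=\tr(zy)$ and $\tr(1)=2g\ne0$.

\begin{lem}
\label{square}
Let $F\subset D$ be a subfield of degree $g$. If $x\in D$ satisfies
$\tr(xF)=0$, then $x^2\in F$.
\end{lem}

\begin{proof}
We may assume that $x\ne0$. The subspace $N=\{y\in D\mid\tr(yF)=0\}$ is stable
under left and right multiplication by $F$. It meets $F$ only in $0$, since
$\tr(ff^{-1})\ne0$ for nonzero $f\in F$. Counting dimensions, we get
$$N=Fx=xF,\qquad D=F\oplus N.$$
Write $x^2=a+bx$ with $a,b\in F$. Suppose that $b\ne0$, and put
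$y=b^{-1}x\in N$. For all $f\in F$,
$$yf\in N,\qquad y\cdot xf=b^{-1}af+xf.$$
So, with respect to $D=F\oplus N$, the diagonal blocks of left multiplication by
$y$ are $0$ and the identity. This gives $\tr(y)=g$, whereas $\tr$ vanishes on
$N$. Hence $b=0$.
\end{proof}

\section{Subfields and Automorphism Groups}
\label{proofMain}

\begin{proof}[Proof of Theorem \ref{main}]
Assertions (i) and (ii) are contained in Proposition \ref{simple} and Corollary
\ref{degrees}. Next we show that
\begin{equation}
\label{unique}
E \text{ has at most one subfield different from }\BQ\text{ and }E.
\end{equation}
Suppose that $F_1\ne F_2$ are two such subfields. By Corollary \ref{degrees},
both have degree $g$, the dimension of $E$ is $2g$, and $F_1\cap F_2=\BQ$. Thus
$\dim_{\BQ}(F_1+F_2)=2g-1$, and there is a nonzero $x\in E$ with
$\tr(x(F_1+F_2))=0$. By Lemma \ref{square}, $x^2\in F_1\cap F_2=\BQ$. Since
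$\tr(x)=0$, we have $x\notin\BQ$. So $\BQ(x)$ is a quadratic field, contrary to
Corollary \ref{degrees}. This proves \eqref{unique}.

(iii) If $u,v\in E$ did not commute, the fields $\BQ(u)$ and $\BQ(v)$ would
violate \eqref{unique}. Hence $E$ is a field, and (ii) gives its degree.

Before treating the three degrees, we determine $\Aut(T)$. A root of unity
$\zeta\ne\pm1$ generates an abelian extension of $\BQ$ of even degree, and such
an extension has a quadratic subfield. So $\zeta\notin E$. Dirichlet's unit
theorem \cite[Ch. II, Sect. 4, Th. 5]{BS} states that the unit group of an order
in $E$ is the product of its finite group of roots of unity and a free abelian
group of rank $r_E+s_E-1$. For the order $\End(T)$ it gives
\begin{equation}
\label{units}
\Aut(T)\cong\{\pm1\}\times\BZ^{d},\qquad d=r_E+s_E-1.
\end{equation}

(iv) The only order in $\BQ$ is $\BZ$, and its units are $\pm1$.

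(v) Write $E=\BQ(u)$. The minimal polynomial of $u$ has degree $2g$, so it is
the characteristic polynomial of $u$ in the {\sl real} vector space $V$. Its
roots are simple. A real root $c$ would therefore give
$\dim_{\BR}\ker(u-c)=1$, which is impossible for a complex subspace of $V$.
Hence $r_E=0$, $s_E=g$ and $d=g-1$. The statement about subfields follows from
\eqref{unique} and (ii).

(vi) The field $E$ is primitive by (ii), and $\Aut(T)$ is given by
\eqref{units}. The bounds for $d$ follow from $r_E+2s_E=g\ge3$.

Finally, let $T$ be an abelian variety. Then $V$ carries a positive definite
Hermitian form $h$ whose imaginary part is integral on $\Lambda\times\Lambda$
\cite[Section 3]{Mumford}. The $h$-adjoint $u'$ of $u\in E$ is $\BC$-linear. It
is also the adjoint of $u$ for the nondegenerate rational form $\mathrm{Im}\,h$,
so it maps $\Lambda_{\BQ}$ into itself. Thus $u\mapsto u'$ is an automorphism of
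the field $E$ of order at most $2$. Its fixed field has degree at least $g/2>1$,
and so equals $E$. A generator $u$ of $E$ is therefore self-adjoint. By
Proposition \ref{eigen}, its eigenvalues are $g$ distinct real roots of its
minimal polynomial. Hence $E$ is totally real and $d=g-1$.
\end{proof}

\end{document}
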